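\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{{\rm d}}
\newcommand{\diag}{{\rm diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Continuity and blow-up for monotone reaction-diffusion systems]{$(L^2,L^\infty\cap H_0^1)$-continuity versus finite time blow-up for monotone reaction-diffusion systems in any space dimension}
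\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reaction-diffusion system; supercritical nonlinearity; global regularity; blow-up; complex Ginzburg--Landau equation; global attractor.}

\begin{abstract}
We study the regularity problem for systems $\partial_tu-a\Delta u+f(u)=g$ with $a+a^T>0$ and $f'\geq -l$. We show that smooth data give globally bounded solutions, for all such $f$ and in all space dimensions $N$, if and only if the diffusion matrix $a$ is symmetric. For symmetric $a$, and with no growth condition on $f$, the semigroup is $(L^2,L^\infty\cap H_0^1)$-continuous for every $g\in L^2$, and every weak solution is smooth for $t>0$ when $f$ and $g$ are smooth. For every non-symmetric $a$, solutions can blow up in finite time when $N$ is large. In particular, the dissipative complex Ginzburg--Landau equation with a monotone nonlinearity of degree $q$ blows up, for suitable coefficients and an open set of radial data, whenever $N\geq5$ and $q>N/(N-4)$. The known critical exponent is therefore sharp. The proofs rest on a comparison principle for time moments and on the persistence of a spiral singularity. We also prove that the global attractor has finite fractal dimension in both cases.
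\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Energy estimates make many dissipative equations well-posed in $L^2$. Whether the solutions are classical, and in which norms they approach the attractor, depends on a further property: closeness of initial data in $L^2$ should imply closeness of solutions in much stronger norms. When the nonlinearity grows fast or the space dimension is high, Sobolev embeddings do not provide this property, and it has to come from the structure of the equation.

We examine this question for the system
\begin{equation}\label{eq0}
\partial_tu-a\Delta u+f(u)=g(x),\qquad u(0)=u_0,\qquad u|_{\partial D}=0,
\end{equation}
where $D\subset\R^N$ is a bounded smooth domain, $u$ takes values in $\R^k$, and the constant matrix $a$ and the nonlinearity $f$ satisfy the standard assumptions
\begin{equation}\label{std}
a+a^T>0,\qquad f'(u)\geq -l .
\end{equation}
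This is one of the basic models of attractor theory \cite{BV,Z,KSZ}. For $k=2$ it contains the complex Ginzburg--Landau equation
\begin{equation}\label{cgl}
\partial_tu-e^{-i\vartheta}\Delta u+e^{i\varphi}|u|^{p-2}u+\lambda u=g,\qquad |\vartheta|<\frac\pi2,
\end{equation}
in the range $\cos\varphi\geq(p-2)/p$, where the nonlinear term is monotone \cite{OY}.

The scalar case is well understood. Robinson \cite{R} raised the problem of continuity in $H_0^1$ for arbitrary $N$ and arbitrary polynomial growth. It was studied by Trujillo \& Wang \cite{TW}, Cao, Sun \& Yang \cite{CSY} and Zhu \& Zhou \cite{ZZ}. In 2019, Cui, Kloeden \& Zhao \cite{CKZ} proved $(L^2,L^\gamma\cap H_0^1)$-continuity for all $N$ and all finite $\gamma$, with $g$ only in $L^2$. They test the equation for a difference $w$ of two solutions with $|w|^{\gamma-2}w$. For systems the diffusion term then has no sign when $\gamma$ is large, even if $a$ is diagonal, and there is no maximum principle either.

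For systems, Zelik \cite{Z} developed a theory based on the $H^2$-estimate that \eqref{std} provides, and Kostianko, Sun \& Zelik \cite{KSZ} later gave a comprehensive treatment. This estimate makes solutions bounded if $N\leq3$. If $|f(u)|\leq c(1+|u|^{p-1})$ and $g$ is regular, it does so too for $N=4$, and for $N\geq5$ when $p$ is below
\[
p_*:=\frac{2N-4}{N-4},\qquad\text{that is,}\qquad p_*-1=\frac N{N-4}.
\]
Boundedness for critical and slightly supercritical $p$ is proved in \cite[Section 7]{KSZ}. Beyond this range it has remained open whether smooth solutions of \eqref{eq0}--\eqref{std} stay smooth, to our knowledge even for diagonal $a$. Singular solutions are known under other hypotheses. Pierre \& Schmitt \cite{PS} constructed them for systems with control of mass. Self-similar singularities of Ginzburg--Landau equations, continued from the focusing Schr\"odinger equation, were studied by Plech\'a\v c \& \v Sver\'ak \cite{PSv} and, with computer-assisted proofs, by Dahne \& Figueras \cite{DF}; see \cite{DGL} for the regularity theory. These examples do not satisfy \eqref{std}.

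In this paper we show that the answer is decided by the symmetry of $a$.
\begin{itemize}
\item If $a=a^T$, then for every $N$ and every $f$ satisfying \eqref{std}, of any growth, the semigroup is $(L^2,L^\infty\cap H_0^1)$-continuous. For smooth $f$ and $g$, all weak solutions are smooth for $t>0$ (Theorem \ref{th:reg}). This covers all systems with diagonal diffusion.
\item If $a\neq a^T$, then for large $N$ there is a monotone $f$ for which smooth solutions blow up in finite time (Theorem \ref{th:blow} and Corollary \ref{cor:iff}).
\item For every $N\geq5$ and $p>p_*$, blow-up occurs for equation \eqref{cgl} itself, for an open set of parameters in the monotone range. With $g=0$ it occurs for an $L^2$-open set of radial data, and with a suitable $g\in C_c^\infty$ for all radial data. So $p_*$ is sharp.
\end{itemize}

The key observation for the first result is that, although $|w|^2$ obeys no comparison principle, its time moments $\int t^n|w(x,t)|^2\,\dd t$ do. Integration in time is a known device for the total mass of nonnegative solutions of systems with control of mass \cite{P,FMT}. We iterate it and apply it to $|w|^2$ and to $|\partial_tu|^2$. A bound on $\int|\partial_tu(x,t)|^2\,\dd t$ that is uniform in $x$ then controls $u$ pointwise.

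For blow-up we do not construct a collapsing profile. We find an explicit equilibrium $c|x|^{-\alpha+i\tau}$ in $H^2_{loc}$ and prove that every radial solution close to it in $L^2$ is singular as well. Since smooth data are dense in $L^2$, they must develop singularities. Spiralling powers are familiar from counterexamples for linear equations with rough complex coefficients \cite{F,M}. The proof of persistence follows the excess decay scheme of geometric regularity theory, see, e.g., Simon \cite{S}.

We then apply the results to the global attractor $\A$. For all $a$ and $f$ its fractal dimension is at most $1+c_Nk|D|(l/\nu)^{N/2}$, where $\nu$ is the ellipticity constant of $a$. For symmetric $a$ it attracts in $L^\infty\cap H_0^1$, and its translates $\A-z_0$, $z_0\in\A$, are finite dimensional compact subsets of that space.

Note that our blow-up theorem concerns radial solutions in a ball of dimension $N\geq5$. It says nothing about \eqref{cgl} outside the monotone range, and we do not claim that its condition on $a$ is optimal for fixed $N$ and $p$.

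\section{The reaction-diffusion system}

\subsection{Settings}

Throughout, $a$ is a real $k\times k$ matrix, $f\in C^1(\R^k,\R^k)$, $g\in L^2(D)$, and for some $\nu,l>0$
\begin{gather}
a\xi\cdot\xi\geq\nu|\xi|^2,\label{a1}\\
f'(u)\xi\cdot\xi\geq-l|\xi|^2,\qquad f(0)=0,\label{f1}
\end{gather}
for all $u,\xi\in\R^k$. The condition $f(0)=0$ can always be arranged by changing $g$. We write $\|\cdot\|_\gamma$ for the norm of $L^\gamma=L^\gamma(D;\R^k)$ and $\|\cdot\|$ for $\|\cdot\|_2$. The Laplacian carries the Dirichlet condition, and $c$ denotes positive constants that may vary. Constants written $C_{R,t}$ are bounded when $t$ ranges over a compact subset of $(0,\infty)$.

We recall how the semigroup is defined, see also \cite{Z,KSZ}. Let
\[
\cB u:=-a\Delta u+f(u),\qquad u\in\DD:=\{u\in H^2\cap H_0^1:\ f(u)\in L^2\}.
\]
The map $m(u):=f(u)+lu$ is monotone, and its Yosida approximations satisfy $(m_\varepsilon(u),-\Delta u)\geq0$. Hence the solution of $u_\varepsilon-a\Delta u_\varepsilon+m_\varepsilon(u_\varepsilon)=h$ obeys $\nu\|\Delta u_\varepsilon\|\leq\|h\|$, and $m_\varepsilon(u_\varepsilon)$ is bounded in $L^2$. By the Brezis--Crandall--Pazy criterion \cite[Chapter II]{B}, $\cB+l$ is maximal monotone in $L^2$, and in the limit
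\begin{equation}\label{ell}
\nu\|\Delta u\|\leq\|\cB u\|+(l+1)\|u\|,\qquad u\in\DD .
\end{equation}

Therefore \cite[Chapter III]{B}, for $u_0\in\DD$ problem \eqref{eq0} has a unique \emph{strong solution}. It is locally Lipschitz from $[0,\infty)$ to $L^2$ and stays in $\DD$. Its right derivative $u_t=g-\cB u$ exists at every $t\geq0$, and $e^{-lt}\|u_t(t)\|$ is nonincreasing. The difference $w$ of two strong solutions satisfies
\begin{equation}\label{lip}
\|w(t)\|^2+2\nu\int_0^t\|\nabla w(s)\|^2\,\dd s\leq e^{2lt}\|w(0)\|^2 .
\end{equation}
Since $\DD$ is dense, the solution operators extend to a semigroup $S(t)$ on $L^2$, for which \eqref{lip} still holds. Its trajectories are the \emph{weak solutions}. Under the growth and coercivity conditions of \cite{CKZ} they coincide with the usual ones, by uniqueness.

\subsection{$H^2$-estimates of solutions}

Weak solutions become strong at once. For polynomially bounded $f$ this is proved in \cite{KSZ}. We need it without that restriction.

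\begin{lemma}\label{lem:H2}
Let \eqref{a1} and \eqref{f1} hold, and let $\|u_0\|\leq R$. Then $u(t)=S(t)u_0\in\DD$ for all $t>0$, and
\[
\|u_t(t)\|+\|u(t)\|_{H^2}\leq C_{R,t}.
\]
\end{lemma}

\begin{remark}\label{rem:sob}
By \eqref{lip} and interpolation, $S(t)$ is thus H\"older continuous from bounded sets of $L^2$ to $L^\gamma\cap H_0^1$ for every finite $\gamma\geq 2$ with $(N-4)\gamma<2N$, whatever $a$ is.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:H2}]
First let $u_0\in\DD$. For a unit vector $e$, monotonicity gives $m(u)\cdot e\leq m(u)\cdot u-m(e)\cdot(u-e)$. Hence
\[
|m(u)|\leq m(u)\cdot u+c(1+|u|).
\]
Multiplying \eqref{eq0} by $u$ bounds $\int_0^1\!\int_D(|\nabla u|^2+m(u)\cdot u)$ by a constant $C_R$. So $f(u)$ is bounded in $L^1(D\times(0,1))$. Put $\|v\|_*:=\|(-\Delta)^{-N/2}v\|$. The domain of $(-\Delta)^{N/2}$ embeds in $L^\infty\cap H_0^1$, and so the equation gives
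\[
\int_0^1\|u_t\|_*\,\dd t\leq C_R .
\]

Let $y(t):=\|u_t(t)\|$ and $0<t\leq\frac12$. Applying \eqref{lip} to difference quotients in time, we get $\int_t^{2t}\|\nabla u_t\|^2\leq cy(t)^2$. Splitting the spectrum of $-\Delta$ at $\varepsilon^{-2}$ shows that $\|v\|\leq\varepsilon\|\nabla v\|+\varepsilon^{-N}\|v\|_*$. Therefore
\[
ty(2t)\leq e^l\int_t^{2t}y(s)\,\dd s\leq c\varepsilon t^{1/2}y(t)+C_R\varepsilon^{-N}.
\]
Take $\varepsilon=\delta t^{1/2}$. The finite quantity $Y:=\sup_{0<t\leq1}t^{1+N/2}y(t)$ then satisfies $Y\leq c\delta Y+C_R\delta^{-N}$. For small $\delta$ this gives $Y\leq C_R$. For $t>1$ we use $y(t)\leq e^{l(t-1)}y(1)$, and the $H^2$-bound follows from \eqref{ell}.

The case $u_0\in L^2$ follows by approximation, since the graph of a maximal monotone operator is strongly-weakly sequentially closed.
\end{proof}

\section{$(L^2,L^\infty\cap H_0^1)$-continuity for symmetric diffusion}

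We use the following notion from \cite{CKZ}.

\begin{definition}
A map $\mathcal M:X\to X$ is \emph{$(X,Y)$-continuous} if all differences of its values lie in $Y$, and $x_n\to x$ in $X$ implies $\|\mathcal M(x_n)-\mathcal M(x)\|_Y\to0$.
\end{definition}

\subsection{A comparison principle for time moments}

Let $G:=(-\Delta)^{-1}$, acting on scalar functions in $L^1(D)$.

\begin{lemma}[Comparison of time moments]\label{lem:mom}
Let \eqref{a1} and \eqref{f1} hold with $a=a^T$. Let $w$ be the difference of two weak solutions, or the time derivative of a strong solution. Then for every integer $n\geq0$ and almost every $x\in D$,
\begin{equation}\label{mom}
\int_0^\infty\frac{t^n}{n!}\,e^{-2lt}|w(x,t)|^2\,\dd t\leq\nu^{-n-1}\big(G^{n+1}|w(0)|^2\big)(x).
\end{equation}
\end{lemma}

\begin{remark}
The right-hand side equals $\int_0^\infty\frac{t^n}{n!}e^{\nu t\Delta}|w(0)|^2\,\dd t$. So \eqref{mom} is what the maximum principle would give for the scalar diffusion $a=\nu I$, after integration in time.
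\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
First let $w$ be the difference of two strong solutions. Take $0\leq\psi_0\in C_c^\infty(D)$ and put $\psi_j:=G^j\psi_0$. These functions are nonnegative and smooth on $\overline D$. Since $a$ is symmetric, $2a\partial_iw\cdot w=\partial_i(aw\cdot w)$. Two integrations by parts give
\begin{align*}
2\int_D\psi_{j+1}\,a\Delta w\cdot w\,\dd x
&=\int_D(aw\cdot w)\,\Delta\psi_{j+1}\,\dd x-2\sum_i\int_D\psi_{j+1}\,a\partial_iw\cdot\partial_iw\,\dd x\\
&\leq-\nu\int_D\psi_j|w|^2\,\dd x .
\end{align*}
Multiply the equation for $w$ by $2\psi_{j+1}w$ and use \eqref{f1}. The functions
\[
y_j(t):=e^{-2lt}\int_D\psi_j|w(t)|^2\,\dd x\geq0
\]
then satisfy $y_{j+1}'\leq-\nu y_j$. By telescoping,
\[
\frac{\dd}{\dd t}\sum_{i=0}^n\frac{(\nu t)^i}{i!}\,y_{n+1-i}(t)\leq-\nu\,\frac{(\nu t)^n}{n!}\,y_0(t).
\]
Integrating over $(0,T)$ and letting $T\to\infty$, we obtain
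\[
\nu^{n+1}\int_0^\infty\frac{t^n}{n!}\,y_0(t)\,\dd t\leq y_{n+1}(0)=\int_D\psi_0\,G^{n+1}|w(0)|^2\,\dd x .
\]
By Fatou's lemma, this inequality is preserved when $w(t)$ converges in $L^2$ for every $t\geq0$. It therefore holds for differences of weak solutions. It also holds for $u_t$, which is the limit of $(u(\cdot+h)-u)/h$ as $h\downarrow0$. As $\psi_0$ is arbitrary, \eqref{mom} follows.
\end{proof}

\subsection{Continuity and global regularity}

\begin{theorem}[$(L^2,L^\infty\cap H_0^1)$-continuity]\label{th:reg}
Let $N\geq1$ and $g\in L^2$, and let \eqref{a1} and \eqref{f1} hold with $a=a^T$. Let $u_1,u_2$ be weak solutions with $\|u_j(0)\|\leq R$, put $w=u_1-u_2$, and let $t>0$.
\begin{itemize}
\item[(i)] The difference is bounded, and
\[
\|w(t)\|_\infty+\|\nabla w(t)\|\leq C_{R,t}\|w(0)\|^{1/2}.
\]
\item[(ii)] Every strong solution satisfies, almost everywhere in $D$,
\[
|u(t)-u_0|^2\leq\nu^{-1}te^{2lt}\,G\big(|a\Delta u_0-f(u_0)+g|^2\big).
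\]
\item[(iii)] If also $g\in L^r$ for some $r>N/2$, then
\[
\|u_j(t)\|_\infty\leq C_{R,t},\qquad\|w(t)\|_\infty+\|\nabla w(t)\|\leq C_{R,t}\|w(0)\|.
\]
If $f\in C^\infty$ and $g\in C^\infty(\overline D)$, every weak solution belongs to $C^\infty(\overline D\times(0,\infty))$.
\end{itemize}
\end{theorem}

\begin{remark}
No growth condition or gradient structure is imposed on $f$, and the eigenvalues of $a$ may be arbitrarily far apart.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:reg}]
(i) The operator $G^{N+1}$ is bounded from $L^1$ to $L^\infty$. Apply Lemma \ref{lem:mom} with $n=N$ to $w$. Apply it also to $\partial_tu_j(\cdot+t/2)$, which Lemma \ref{lem:H2} allows. For almost every $x$ we get
\[
\int_t^{2t}|w(x,s)|^2\,\dd s\leq C_{R,t}\|w(0)\|^2,\qquad\int_t^{2t}|\partial_sw(x,s)|^2\,\dd s\leq C_{R,t}.
\]
Since $w\in H^1(t,2t;L^2)$, for almost every $x$ we have
\[
|w(x,t)|^2\leq\frac1t\int_t^{2t}|w|^2\,\dd s+2\Big(\int_t^{2t}|w|^2\,\dd s\Big)^{1/2}\Big(\int_t^{2t}|\partial_sw|^2\,\dd s\Big)^{1/2}.
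\]
As $\|w(0)\|\leq2R$, the right-hand side is at most $C_{R,t}\|w(0)\|$. The bound for the gradient follows from $\|\nabla w\|^2\leq\|w\|\|\Delta w\|$, \eqref{lip} and Lemma \ref{lem:H2}.

(ii) We have $|u(x,t)-u_0(x)|^2\leq t\int_0^t|\partial_su(x,s)|^2\,\dd s$. Now use \eqref{mom} with $n=0$ for $u_t$.

(iii) Let $\phi\in H^2\cap H_0^1$ solve $-a\Delta\phi=g$. Since $r>N/2$, $\phi$ is bounded, and so $\phi\in\DD$. By (ii),
\[
|S(t)\phi-\phi|^2\leq\nu^{-1}te^{2lt}\,G\big(|f(\phi)|^2\big)\in L^\infty .
\]
Comparing $u_j$ with $S(t)\phi$ by means of (i) gives $\|u_j(t)\|_\infty\leq C_{R,t}$.

On $[t/2,t]$ we now have $|\partial_sw-a\Delta w|\leq C_{R,t}|w|$. After an orthogonal change of variables in $\R^k$, $e^{sa\Delta}$ consists of $k$ scalar heat semigroups. Their smoothing estimates, used finitely many times in Duhamel's formula, give $\|w(t)\|_\infty+\|\nabla w(t)\|\leq C_{R,t}\|w(t/2)\|$, and we conclude by \eqref{lip}. Smoothness of bounded solutions follows from the scalar parabolic $L^r$ and Schauder estimates, applied to each component.
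\end{proof}

\section{Finite time blow-up for non-symmetric diffusion}

Write $a_\pm:=\frac12(a\pm a^T)$. We measure the lack of symmetry by the angle $\vartheta(a)\in[0,\frac\pi2)$ given by
\[
\tan\vartheta(a)=\big|a_+^{-1/2}a_-a_+^{-1/2}\big|,
\]
where $|\cdot|$ is the operator norm. Thus $\vartheta(a)=0$ exactly when $a=a^T$. For $N\geq5$ and $p>p_*$ put
\[
\omega:=\arccos\Big(1-\frac4{(p-2)(N-2)}\Big),\qquad
\vartheta_*:=\omega+\arcsin\frac{p-2}p,\qquad
\gamma_*:=\frac{N(p-2)}2 .
\]
The inequality $p>p_*$ means $(p-2)(N-2)>2p$. This gives $\cos\omega>(p-2)/p$, and hence $\vartheta_*<\frac\pi2$. We denote by $L^2_{rad}$ the subspace of functions depending only on $|x|$.

\begin{theorem}[Blow-up]\label{th:blow}
Let $N\geq5$ and $p>p_*$, let $D$ be the unit ball, and let $a$ satisfy \eqref{a1} with $\vartheta:=\vartheta(a)>\vartheta_*$. Then there is $f_0\in C^1(\R^k,\R^k)$, positively homogeneous of degree $p-1$, with
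\begin{equation}\label{f0}
f_0'(u)\xi\cdot\xi\geq\kappa|u|^{p-2}|\xi|^2\qquad\text{for some }\kappa>0,
\end{equation}
such that the following hold.
\begin{itemize}
\item[(i)] Let $f(u)=f_0(u)+\lambda u$ with any $\lambda\in\R$, and let $g=0$. For every sufficiently small $T>0$ there is a nonempty open set $\mathcal O\subset L^2_{rad}$ such that
\[
S(t)u_0\notin L^{\gamma_*}\qquad\text{for all }u_0\in\mathcal O,\ t\in[2T,3T].
\]
In particular, there are data in $C_c^\infty(D)$ whose solutions blow up in finite time.
\item[(ii)] Let $f=f_0$. There is a radial $g\in C_c^\infty(D)$ such that, for every $u_0\in L^2_{rad}$, we have $S(t)u_0\notin L^{\gamma_*}$ for all sufficiently large $t$.
\end{itemize}
If $\R^k=\C$ and $a=e^{-i\vartheta}$, one can take $f_0(u)=e^{i\varphi}|u|^{p-2}u$ with any $\varphi$ such that
\begin{equation}\label{phi}
\frac\pi2+\omega-\vartheta<\varphi<\arccos\frac{p-2}p .
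\end{equation}
\end{theorem}

\begin{remark}
The function $f_0$ satisfies the vector form of all the hypotheses of \cite{CKZ}. Yet in case (i) the map $S(2T)$ is not $(L^2,L^\gamma)$-continuous for any $\gamma\geq\gamma_*$, since $S(t)0=0$. As $\gamma_*\downarrow2N/(N-4)$ when $p\downarrow p_*$, the range of $\gamma$ in Remark \ref{rem:sob} is sharp up to its endpoint.
\end{remark}

\begin{remark}
The theorem covers the cubic Ginzburg--Landau equation for $N\geq7$ and the quintic one for $N\geq6$. For example, after a rescaling of $t$ and $u$ it applies to
\[
\partial_tu=(1-20i)\Delta u+u-(2+3i)|u|^2u,\qquad N=7 .
\]
Indeed, here $\tan\varphi=\frac32<\sqrt3$ and $\tan(\vartheta+\varphi-\frac\pi2)=\frac{58}{43}>\frac43=\tan\omega$.
\end{remark}

Together, Theorems \ref{th:reg} and \ref{th:blow} give a characterization.

\begin{corollary}\label{cor:iff}
For a matrix $a$ satisfying \eqref{a1}, the following are equivalent:
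\begin{itemize}
\item[(a)] $a$ is symmetric;
\item[(b)] for all $N$, $D$ and $f$ satisfying \eqref{f1}, the solutions with $g=0$ and $u_0\in C_c^\infty(D)$ are bounded on bounded time intervals;
\item[(c)] for all $N$, $D$, $g\in L^2$ and $f$ satisfying \eqref{f1}, the maps $S(t)$, $t>0$, are $(L^2,L^\gamma)$-continuous for every $\gamma\geq2$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{th:reg}, (a) implies (b) and (c). If $\vartheta(a)>0$, choose $p>2$ with $\arcsin\frac{p-2}p<\vartheta(a)$. As $N\to\infty$ we have $p_*\to2$ and $\omega\to0$. So Theorem \ref{th:blow}(i) applies for large $N$, and both (b) and (c) fail.
\end{proof}

The rest of this section proves Theorem \ref{th:blow}.

\subsection{A singular equilibrium}

Identify $\R^k$ with $\C\times\R^{k-2}$ and put $\Rot_\theta:=\diag(e^{i\theta},I)$. By the normal form of skew-symmetric matrices, there is an orthogonal matrix $O$ such that $P:=\sqrt{\cos\vartheta}\,a_+^{-1/2}O$ satisfies
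\[
A:=P^TaP=\diag(e^{-i\vartheta},A'),\qquad A\xi\cdot\xi=\cos\vartheta\,|\xi|^2 .
\]
For $a=e^{-i\vartheta}$ we take $P=I$, and the second block is absent. Since $\vartheta>\vartheta_*$, we can fix $\varphi$ as in \eqref{phi}. Define
\[
F(v):=|v|^{p-2}\Rot_\varphi v,\qquad f_0(u):=(P^T)^{-1}F(P^{-1}u).
\]
For unit vectors $e,e'$ one has $(e\cdot\xi)(e'\cdot\xi)\geq\frac12(e\cdot e'-1)|\xi|^2$. With $e=v/|v|$ and $e'=\Rot_\varphi e$ this gives
\begin{align*}
F'(v)\xi\cdot\xi&=|v|^{p-2}\big(\Rot_\varphi\xi\cdot\xi+(p-2)(e\cdot\xi)(e'\cdot\xi)\big)\\
&\geq\tfrac12\big(p\cos\varphi-(p-2)\big)|v|^{p-2}|\xi|^2 .
\end{align*}
The constant is positive by \eqref{phi}. This proves \eqref{f0}, and integration along segments gives
\begin{equation}\label{Fmon}
\begin{aligned}
(F(v)-F(\tilde v))\cdot(v-\tilde v)&\geq c^{-1}(|v|+|\tilde v|)^{p-2}|v-\tilde v|^2,\\
|F(v)-F(\tilde v)|&\leq c\,(|v|+|\tilde v|)^{p-2}|v-\tilde v| .
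\end{aligned}
\end{equation}
Let $f(u)=f_0(u)+\lambda u$ and $u=Pv$. Wherever $g=0$, system \eqref{eq0} becomes
\begin{equation}\label{eqv}
M(\partial_tv+\lambda v)-A\Delta v+F(v)=0,\qquad M:=P^TP .
\end{equation}
The rotations $\Rot_\theta$ commute with $A$ and $F$. So $\Rot_\theta v$ solves \eqref{eqv} with $M$ replaced by $\Rot_\theta M\Rot_{-\theta}$. All estimates below are uniform over this compact family of matrices.

Put
\[
\alpha:=\frac2{p-2},\qquad d:=N-2-2\alpha,\qquad\tau_*:=\sqrt{\alpha(N-2-\alpha)} .
\]
The condition $p>p_*$ says that $d>2$. Moreover $\cos\omega=d/(N-2)$ and $d^2+4\tau_*^2=(N-2)^2$, so $\tan\omega=2\tau_*/d$. For $\zeta=-\alpha+i\tau$ with $\tau>0$ we have $\Delta|x|^\zeta=Z|x|^{\zeta-2}$, where
\[
Z=\zeta(\zeta+N-2)=-(\tau_*^2+\tau^2)+i\tau d,\qquad
\arg Z=\frac\pi2+\arctan\frac{\tau_*^2+\tau^2}{\tau d}.
\]
As $\tau$ runs over $(\tau_*,\infty)$, $\arg Z$ increases from $\frac\pi2+\omega$ to $\pi$. By \eqref{phi} we can therefore fix
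\begin{equation}\label{tau}
\tau>\tau_*\qquad\text{with}\qquad\arg Z=\vartheta+\varphi .
\end{equation}
Define
\[
U(x):=|Z|^{1/(p-2)}|x|^{-\alpha+i\tau},\qquad V:=(U,0),\qquad V^\perp:=(iU,0).
\]
Then $|U|^{p-2}=|Z||x|^{-2}$ and $e^{-i\vartheta}Z=e^{i\varphi}|Z|$, so that $A\Delta V=F(V)$. Since $2(\alpha+2)<N$, we have $V\in H^2_{loc}\cap L^p_{loc}$ and $F(V)\in L^2_{loc}$ on $\R^N$. Thus the functions $\Rot_\theta V$ form a circle of strong equilibria of \eqref{eqv} with $\lambda=0$.

The scaling
\[
v_\rho(x,t):=\rho^\alpha v(\rho x,\rho^2t)
\]
preserves this circle, because $V_\rho=\Rot_{\tau\log\rho}V$. It maps solutions of \eqref{eqv} to solutions with $\lambda$ replaced by $\rho^2\lambda$.

We also need a local energy inequality. Suppose that $v,\tilde v$ have the regularity of strong solutions and that $w=v-\tilde v$ satisfies $M\partial_tw-A\Delta w+F(v)-F(\tilde v)=h$. Let $\chi(x,t)$ be Lipschitz, with $\chi w=0$ on the lateral boundary. Multiplying by $\chi^2w$ and using \eqref{Fmon} and Young's inequality, we get
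\begin{equation}\label{loc}
\begin{aligned}
\frac{\dd}{\dd t}\int\chi^2Mw\cdot w&+c^{-1}\int\chi^2\big(|\nabla w|^2+(|v|+|\tilde v|)^{p-2}|w|^2\big)\\
&\leq c\int\big(\chi^2+|\nabla\chi|^2+|\chi\,\partial_t\chi|\big)|w|^2+c\int\chi^2|h|^2 .
\end{aligned}
\end{equation}

\subsection{The linearized system}

Let $B_\rho$ be the ball of radius $\rho$ about the origin and $Q_\rho:=B_\rho\times(-\rho^2,0)$. We abbreviate $L^2(-\rho^2,0;H^{\pm1}(B_\rho))$ to $L^2H^{\pm1}(Q_\rho)$. The next lemma says that near the origin a radial solution of the linearized system is, to leading order, a change of phase. This is where the choice $\tau>\tau_*$ matters.

\begin{lemma}\label{lem:lin}
There are $\delta\in(0,1)$ and $c>0$ with the following property. Let $w\in L^2H^1(Q_{3/4})$ be a radial distributional solution of
\begin{equation}\label{lin}
M\partial_tw-A\Delta w+F'(V)w=0 .
\end{equation}
Then for some $\theta\in\R$,
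\[
|w(x,t)-\theta V^\perp(x)|\leq c\,|x|^{-\alpha}\big(|x|^\delta+|t|\big)\|w\|_{L^2H^1(Q_{3/4})}\qquad\text{in }Q_{1/2}.
\]
\end{lemma}

\begin{proof}
Normalize $\|w\|_{L^2H^1(Q_{3/4})}=1$.

\emph{Step 1: time derivatives.} We have $|F'(V)|\leq c|x|^{-2}$. By Hardy's inequality, $\partial_tw$ is bounded in $L^2H^{-1}(Q_{3/4})$, and \eqref{lin} may be tested with cut-off multiples of the solution.

Let $\chi$ be a smooth cut-off function that vanishes near the parabolic boundary of $Q_{3/4}$. Let $z$ be a backward difference quotient of $w$ in time, with small step. On the time interval supporting $\chi$, it solves \eqref{lin} and is bounded in $L^2H^{-1}$ uniformly in the step. Testing with $\chi^4z$ and using $F'(V)\geq0$ gives $\|\chi^2\nabla z\|_{L^2}\leq c\|\chi z\|_{L^2}$. Hence
\[
\|\chi z\|_{L^2}^2\leq c\|z\|_{L^2H^{-1}}\|\nabla(\chi^2z)\|_{L^2}\leq c\|\chi z\|_{L^2}.
\]
So $\partial_tw$ is bounded in $L^2H^1(Q_\rho)$ for each $\rho<\frac34$, and it solves \eqref{lin}. By induction,
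\[
\sup_{-1/4\leq t\leq0}\|\partial_t^jw(t)\|_{H^1(B_{1/2})}\leq c_j,\qquad j\geq0.
\]
Since $w$ is radial, it follows that
\begin{equation}\label{rad}
|\partial_t^jw(x,t)|\leq c_j|x|^{-(N-2)/2},\qquad 0<|x|\leq\tfrac12,\quad-\tfrac14\leq t\leq0 .
\end{equation}

\emph{Step 2: characteristic roots.} Put $r=|x|$ and $s=\log r$, and write $w=(U\eta_1,r^{-\alpha}\eta_2)$. Then $|\eta|$ is comparable to $r^\alpha|w|$. A direct computation gives
\[
A\Delta w-F'(V)w=r^{-2}\big(e^{-i\vartheta}U\cL_1\eta_1,\ r^{-\alpha}A'\cL_2\eta_2\big),
\]
where
\begin{align*}
\cL_1\eta_1&=\partial_s^2\eta_1+(d+2i\tau)\partial_s\eta_1-(p-2)Z\Re\eta_1,\\
\cL_2\eta_2&=(\partial_s-\alpha)(\partial_s-\alpha+N-2)\eta_2-|Z|(A')^{-1}\eta_2 .
\end{align*}
We regard $\cL=\cL_1\oplus\cL_2$ as a real system with constant coefficients. We claim that its only characteristic root $\mu$ in the strip $-d\leq\Re\mu\leq0$ is the simple root $\mu=0$, which corresponds to the solution $\eta=(i,0)$.

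The eigenvalues of $(A')^{-1}$ have positive real part. On the other hand, $\Re[\sigma(\sigma+N-2)]\leq0$ when $2-N\leq\Re\sigma\leq0$. So the roots of $\cL_2$ satisfy $\Re\mu>\alpha$ or $\Re\mu<\alpha+2-N<-d$.

In the variables $(\Re\eta_1,\Im\eta_1)$, the symbol of $\cL_1$ is
\[
\begin{pmatrix}\mu^2+d\mu+(p-2)(\tau_*^2+\tau^2)&-2\tau\mu\\ 2\tau\mu-(p-2)\tau d&\mu^2+d\mu\end{pmatrix}.
\]
Its determinant is $\mu\,q(\mu)$, where
\[
q(\mu)=\mu(\mu+d)^2+\big((p-2)(\tau_*^2+\tau^2)+4\tau^2\big)\mu-(p-2)\,d\,(\tau^2-\tau_*^2).
\]
By \eqref{tau}, $q<0$ on $[-d,0]$. Hence $q$ has no real root in the strip, and it has a root $\mu_1>0$. The three roots add up to $-2d$, so any non-real roots have real part $-d-\mu_1/2$. This proves the claim.

Fix $\delta\in(0,1)$ smaller than the real parts of all roots in the open right half-plane.

\emph{Step 3: improvement of the bound.} All estimates in this step are uniform for $s\leq-\log2$ and $-\frac14\leq t\leq0$. By \eqref{lin},
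\begin{equation}\label{Leta}
|\cL\partial_t^j\eta|\leq ce^{2s}|\partial_t^{j+1}\eta| .
\end{equation}
By \eqref{rad}, the following statement holds for $\sigma=-d/2$:
\begin{equation}\tag{$H_\sigma$}
\partial_t^j\eta=O(e^{\sigma s})\qquad\text{for every }j\geq0 .
\end{equation}

Suppose that $(H_\sigma)$ holds for some $\sigma\in[-d/2,0)$. Take $\sigma'\neq0$ with $\sigma<\sigma'\leq\min\{\sigma+2,\delta\}$. By \eqref{Leta}, $\cL\partial_t^j\eta=O(e^{\sigma's})$. No root lies on the line $\Re\mu=\sigma'$. So, for each fixed $t$, variation of constants gives a solution $\tilde\eta=O(e^{\sigma's})$ of $\cL\tilde\eta=\cL\partial_t^j\eta$.

The difference $\partial_t^j\eta-\tilde\eta$ solves the homogeneous system and is $O(e^{-ds/2})$ as $s\to-\infty$. It therefore contains no modes with $\Re\mu<-d$. Its other coefficients are bounded, since the solution space is finite dimensional. By Step 2,
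\begin{equation}\label{exp}
\partial_t^j\eta(s,t)=(i\theta_j(t),0)+O(e^{\sigma's}),\qquad\theta_j(t)\in\R,\quad|\theta_j(t)|\leq c_j .
\end{equation}

If $\sigma'<0$, this gives $(H_{\sigma'})$. In finitely many steps we reach $(H_{-1})$, and then we obtain \eqref{exp} with $\sigma'=\delta$. In particular $\partial_t\eta$ is bounded, and so
\[
|\eta(s,t)-(i\theta_0(0),0)|\leq c\,(e^{\delta s}+|t|).
\]
This is the assertion, with $\theta=\theta_0(0)$.
\end{proof}

\subsection{Persistence of the singularity}

By a strong solution of \eqref{eqv} in $Q_1$ we mean a solution with $v\in H^1(-1,0;L^2(B_1))\cap L^2(-1,0;H^2(B_1))$. No boundary condition is imposed. Its \emph{excess} is
\[
\cE(v,\lambda):=\min_{\theta}\|v-\Rot_\theta V\|_{L^2(Q_1)}+|\lambda|^{1/2}.
\]
Suppose that $\cE(v,\lambda)\leq1$, and let $w=v-\Rot_\theta V$ for a minimizing $\theta$. Then \eqref{loc} with $h=-\lambda Mv$ gives
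\begin{equation}\label{cacc}
\|w(0)\|_{L^2(B_{3/4})}^2+\iint_{Q_{3/4}}\big(|\nabla w|^2+(|v|+|V|)^{p-2}|w|^2\big)\leq c\,\cE(v,\lambda)^2 .
\end{equation}

\begin{proposition}\label{prop:pers}
There is $\varepsilon_0>0$ such that every radial strong solution of \eqref{eqv} in $Q_1$ with $\cE(v,\lambda)\leq\varepsilon_0$ satisfies $v(\cdot,0)\notin L^{\gamma_*}(B_1)$.
\end{proposition}

\begin{proof}
We first show that there are $\rho\in(0,\frac14)$ and $\varepsilon_0\in(0,1)$ such that
\begin{equation}\label{decay}
\cE(v,\lambda)\leq\varepsilon_0\quad\Longrightarrow\quad\cE(v_\rho,\rho^2\lambda)\leq\tfrac12\,\cE(v,\lambda).
\end{equation}
Fix $\rho$, and suppose that no $\varepsilon_0$ works. Then there are solutions $(v_n,\lambda_n)$ with $0<\varepsilon_n:=\cE(v_n,\lambda_n)\to0$ that violate the conclusion. After rotating $v_n$, we may assume that the minimum in $\cE$ is attained at $\theta=0$. This replaces $M$ by matrices $M_n$, which converge along a subsequence. Put
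\[
w_n:=\frac{v_n-V}{\varepsilon_n},\qquad F_n:=\frac{F(v_n)-F(V)}{\varepsilon_n},\qquad b_n:=(|v_n|+|V|)^{(p-2)/2}.
\]
Then
\[
M_n\partial_tw_n-A\Delta w_n+F_n=-\varepsilon_n^{-1}\lambda_nM_nv_n .
\]
The right-hand side tends to $0$ in $L^2$, because $|\lambda_n|\leq\varepsilon_n^2$.

We now work in $Q_{3/4}$. By \eqref{cacc}, $w_n$ is bounded in $L^2H^1$ and $b_nw_n$ is bounded in $L^2$, by constants independent of $\rho$. Since $|v_n-V|^p\leq\varepsilon_n^2b_n^2|w_n|^2$, the sequence $v_n$ is bounded in $L^p$. So $b_n$ is bounded in $L^{2p/(p-2)}$. By \eqref{Fmon} we have $|F_n|\leq cb_n\cdot b_n|w_n|$, and hence $F_n$ is bounded in $L^{p/(p-1)}$.

By the Aubin--Lions lemma, a subsequence of $w_n$ converges to some $w$ in $L^2(Q_{3/4})$ and almost everywhere. Then $F_n\to F'(V)w$ almost everywhere, and hence weakly in $L^{p/(p-1)}$. So $w$ is a radial solution of \eqref{lin}, with the matrix $\lim M_n$, and $\|w\|_{L^2H^1(Q_{3/4})}\leq c$. Lemma \ref{lem:lin} gives $\theta\in\R$ with
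\[
\rho^{\alpha-(N+2)/2}\|w-\theta V^\perp\|_{L^2(Q_\rho)}\leq c_0\rho^\delta,
\]
where $c_0$ does not depend on $\rho$ or on the sequence.

Now $(v_n-\Rot_{\theta\varepsilon_n}V)/\varepsilon_n\to w-\theta V^\perp$ in $L^2(Q_\rho)$, and the scaling preserves the circle of equilibria. Therefore
\[
\limsup_{n\to\infty}\ \varepsilon_n^{-1}\,\cE\big((v_n)_\rho,\rho^2\lambda_n\big)\leq c_0\rho^\delta+\rho .
\]
If $\rho$ is chosen with $c_0\rho^\delta+\rho<\frac12$, this is a contradiction. Thus \eqref{decay} holds.

Iterating \eqref{decay} gives $\cE(v_{\rho^j},\rho^{2j}\lambda)\leq2^{-j}\varepsilon_0$. By \eqref{cacc},
\[
\|v_{\rho^j}(0)\|_{L^2(B_{3/4})}\to\|V\|_{L^2(B_{3/4})}>0 .
\]
On the other hand, $\gamma_*=N/\alpha>2$ is the scale invariant exponent. If $v(0)$ belonged to $L^{\gamma_*}(B_1)$, we would have
\[
\|v_{\rho^j}(0)\|_{L^{\gamma_*}(B_1)}=\|v(0)\|_{L^{\gamma_*}(B_{\rho^j})}\to0,
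\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blow}]
Choose a radial $\chi_0\in C_c^\infty(B_1)$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ on $B_{1/2}$, such that $\chi_0^{p-1}$ is smooth. Put
\[
W:=\chi_0V,\qquad g_0:=-A\Delta W+F(W).
\]
Then $PW\in\DD$, and $g_0\in C_c^\infty(B_1)$ vanishes on $B_{1/2}$. Let $u_0\in L^2_{rad}$ and $v(t):=P^{-1}S(t)u_0$. This solution is radial by uniqueness, and it is strong for $t>0$ by Lemma \ref{lem:H2}.

(i) Let $r=\sqrt T\leq\frac12$. In $B_{1/r}$, the function $w=v_r-W_r$ vanishes on the boundary and satisfies
\[
M\partial_tw-A\Delta w+F(v_r)-F(W_r)=-r^2\lambda M(w+W_r)-r^{\alpha+2}g_0(rx).
\]
Here $|W_r|\leq c|x|^{-\alpha}$. Use \eqref{loc} with $\chi=e^{-|x|}$ and Gronwall's lemma. With $c$ independent of $r$ and $u_0$, we obtain
\[
\sup_{0\leq t\leq3}\|w(t)\|_{L^2(B_1)}\leq c\big(r^2+r^{\alpha-N/2}\|u_0-PW\|\big).
\]
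On $B_1$ we have $W_r=\Rot_{\tau\log r}V$. Hence, for every $t_0\in[2,3]$,
\[
\cE\big(v_r(\cdot,t_0+\cdot),r^2\lambda\big)\leq c\big(r^2+r^{\alpha-N/2}\|u_0-PW\|\big)+r|\lambda|^{1/2}.
\]
This is at most $\varepsilon_0$ if $r$ is small and $u_0$ lies in a sufficiently small ball $\mathcal O$ about $PW$ in $L^2_{rad}$. By Proposition \ref{prop:pers}, $v(t_0T)\notin L^{\gamma_*}$. Finally, radial $C_c^\infty$ functions are dense in $L^2_{rad}$, so $\mathcal O$ contains some of them.

(ii) Take $g=(P^T)^{-1}g_0$, so that $PW$ is an equilibrium. Since $f_0$ is monotone, the energy estimate and Poincar\'e's inequality give $\|v(t)-W\|\to0$ as $t\to\infty$. In $B_{1/2}$ the function $v$ solves \eqref{eqv} with $\lambda=0$, and $W=V$ there. So $\cE(v_{1/2}(\cdot,t_0+\cdot),0)\leq\varepsilon_0$ for all large $t_0$, and Proposition \ref{prop:pers} applies.
\end{proof}

\section{Applications to the global attractor}

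In this section we add the dissipativity condition
\begin{equation}\label{f2}
f(u)\cdot u\geq-\beta(1+|u|)\qquad\text{for some }\beta>0 .
\end{equation}
The energy estimate and Poincar\'e's inequality then give an absorbing ball in $L^2$. By Lemma \ref{lem:H2} there is an absorbing set bounded in $H^2$. Hence \cite{BV} the semigroup has a global attractor $\A$ in $L^2$, that is, a compact invariant set attracting all bounded sets, and $\A$ is bounded in $H^2$. We write $Y:=L^\infty\cap H_0^1$.

\subsection{Topological properties}

The passage from continuity of the semigroup to properties of $\A$ is the one used in \cite[Section 4]{CKZ}.

\begin{theorem}\label{th:top}
Let \eqref{a1}, \eqref{f1} and \eqref{f2} hold, with $a=a^T$ and $g\in L^2$. Then for every $N\geq1$:
\begin{itemize}
\item[(i)] $\A$ attracts the bounded sets of $L^2$ in the norm of $Y$;
\item[(ii)] $\A-z_0$ is compact in $Y$ for every $z_0\in\A$;
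\item[(iii)] if also $g\in L^r$ with $r>N/2$, then $\A$ itself is compact in $Y$, and $\A\subset C^\infty(\overline D)$ when $f$ and $g$ are smooth.
\end{itemize}
\end{theorem}

\begin{remark}
Symmetry is needed for (iii). In Theorem \ref{th:blow}(ii) the forcing is smooth, but the attractor consists of the single unbounded equilibrium $PW$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:top}]
Let $E\subset L^2$ be bounded. Its forward orbit is bounded and $S(1)\A=\A$. So Theorem \ref{th:reg}(i) gives, for the Hausdorff semi-distances,
\[
{\rm dist}_Y(S(t+1)E,\A)\leq c\,{\rm dist}_{L^2}(S(t)E,\A)^{1/2}\to0 .
\]
This proves (i). The set $\A-z_0$ is the image of $\A$ under the map $z\mapsto S(1)z-z_0$. As $z_0\in S(1)\A$, this map takes values in $Y$, and it is continuous. This proves (ii). Part (iii) follows from (ii) and Theorem \ref{th:reg}(iii).
\end{proof}

\subsection{Finite fractal dimensions}

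For a compact set $E$ in a Banach space $X$, let $N_\varepsilon(E)$ be the least number of closed $\varepsilon$-balls covering $E$, and put
\[
\dim_F(E;X):=\limsup_{\varepsilon\to0^+}\frac{\log N_\varepsilon(E)}{-\log\varepsilon}.
\]
For supercritical systems, finiteness of $\dim_F(\A;L^2)$ was obtained in \cite{Z,KSZ} under additional conditions on $f$. See also \cite{PPZ} for recent bounds, in terms of the one-sided Lipschitz constant, for nonsmooth reaction-diffusion equations. The argument below uses only \eqref{lip}, so it also applies when solutions blow up.

\begin{theorem}\label{th:dim}
Let \eqref{a1}, \eqref{f1} and \eqref{f2} hold, and let $g\in L^2$.
\begin{itemize}
\item[(i)] With a constant $c_N$ depending only on $N$,
\[
\dim_F(\A;L^2)\leq1+c_Nk|D|(l/\nu)^{N/2}.
\]
\item[(ii)] If $a=a^T$, then $\dim_F(\A-z_0;Y)\leq2\dim_F(\A;L^2)$ for every $z_0\in\A$.
\item[(iii)] If $a=a^T$ and also $g\in L^r$ with $r>N/2$, then $\dim_F(\A;Y)=\dim_F(\A;L^2)$.
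\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $T=1/l$, and let $E$ be the nonempty intersection of $\A$ with an $\varepsilon$-ball. Choose solutions $u_1,\dots,u_J$ starting in $E$ whose values at time $T$ form a maximal $\varepsilon/2$-separated subset of $S(T)E$. Put $w_j=u_j-u_1$. By \eqref{lip}, for all $t\in[0,T]$ and $i\neq j$,
\[
\|w_j(t)\|\leq2e\varepsilon,\qquad\|w_i(t)-w_j(t)\|\geq\frac\varepsilon{2e},\qquad
\frac1T\int_0^T\|\nabla w_j\|^2\,\dd s\leq\frac{2e^2l}\nu\,\varepsilon^2 .
\]
Averaging the last inequality over $j$, we find one time $t$ at which at least $J/2$ of the indices satisfy $\|\nabla w_j(t)\|^2\leq4e^2l\varepsilon^2/\nu$.

Let $\Pi$ be the spectral projection of $-\Delta$ in $L^2(D;\R^k)$ onto the eigenvalues not exceeding $\Lambda:=256e^4l/\nu$, and let $n$ be its rank. For the indices just found, $\|(I-\Pi)w_j(t)\|\leq\varepsilon/(8e)$. So the points $\Pi w_j(t)$ are $\varepsilon/(4e)$-separated and lie in an $n$-dimensional ball of radius $2e\varepsilon$. Comparing volumes gives
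\[
J/2\leq(1+16e^2)^n\leq2^{7n}.
\]
Since $S(T)\A=\A$, it follows that $N_{\varepsilon/2}(\A)\leq2^{7n+1}N_\varepsilon(\A)$ for all $\varepsilon>0$. Hence $\dim_F(\A;L^2)\leq7n+1$. The bound on the trace of the heat kernel at time $1/\Lambda$ gives $n\leq ek|D|(\Lambda/4\pi)^{N/2}$, and (i) follows.

(ii) and (iii) By Theorem \ref{th:reg}, the map $z\mapsto S(1)z-z_0$ from $\A\subset L^2$ onto $\A-z_0\subset Y$ is H\"older continuous with exponent $\frac12$. In case (iii) it is Lipschitz. This gives the upper bounds. The reverse inequality in (iii) holds because $Y$ embeds continuously in $L^2$.
\end{proof}

\end{document}
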